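\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\monster}{\mathcal U}
\newcommand{\impl}{\rightarrow}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{A short proof of type decomposition\\ in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{\emph{Mathematics Subject Classification (2020):} 03C45}}

\begin{abstract}
Simon proved that every type in an NIP theory is compressible modulo a generically stable partial type. We give a short, self-contained proof of this theorem. The only consequence of NIP that it uses is the bound on the alternation of a formula along an indiscernible sequence. The theory of domination, on which the original proof rests, is replaced by a rotation of finitely many blocks in a Morley sequence.
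\end{abstract}

\section*{Introduction}

A first order theory is NIP when each of its formulas defines a family of finite VC-dimension, or equivalently, when no formula changes truth value infinitely often along an indiscernible sequence. Two opposite kinds of behavior occur in such theories. In a stable theory every type is definable. In a distal theory \cite{distal}, such as that of the real field, every type is \emph{compressible}: the finite parts of each of its $\phi$-types are implied by instances, taken from the type, of a single formula \cite{CS2}. Algebraically closed valued fields show that the two behaviors can be mixed.

The expectation that all NIP types are such mixtures goes back to Shelah, who decomposed types over saturated models (see \cite{Sh900}). Simon \cite{decomp} obtained a decomposition over arbitrary sets of parameters, in which the stable part is a \emph{generically stable partial type}. His theorem can be put as follows. The terms are defined in Sections \ref{sec_prel} and \ref{sec_gs}, and the original formulation is Theorem \ref{th_main}.

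\begin{thm}[Simon]\label{th_intro}
Let $T$ be NIP. For every tuple $a$ and set $A$ there is a partial type $\pi(x)$, generically stable over $A$, such that $a\models\pi|A$ and the following holds. If $(A',a)$ is an $|A|^+$-saturated elementary extension of $(A,a)$ and $q$ is a global type finitely satisfiable in $A$, then
\[ b\models q|A' \ \text{ and }\ a\models \pi|A'b \quad\Longrightarrow\quad b\models q|Aa. \]
\end{thm}

Without the condition on $\pi$, this implication characterizes compressibility of $\tp(a/A)$. Simon deduced from the theorem an explicit form of honest definitions and the existence of non-realized compressible types in unstable NIP theories. Bays, Kaplan and Simon \cite{BKS} used it to prove that compressibility is transitive, and Kaplan, Ramsey and Simon \cite{KRS} built an independence relation on generically stable partial types.

The only earlier proof that we know of is the original one. It starts from a Morley sequence $K$ of $q$ which fails to be a Morley sequence over $Aa$ as badly as possible. The type $\pi$ says that $x$ is attached, as $a$ is to $K$, to a sequence which is indiscernible over the monster model. The difficulty is to exchange that sequence for a Morley sequence \cite[Lemma 4.5]{decomp}. This takes a second transfinite construction, which yields a strongly dominating sequence \cite[Proposition 1.4]{decomp}, and then the external characterization of domination \cite[Proposition 3.7]{distal}. Generic stability requires a further transfinite induction and shrinking of indiscernibles.

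We show that the maximality of $K$ is enough by itself. Suppose that $K_1+\cdots+K_n$ is a Morley sequence in which each $K_i$ is a copy of $K$ attached to a conjugate $a_i$ of $a$. Since $K_1$ is maximal, everything to its right is a Morley sequence over $Aa_1$. This is just what is needed to delete $K_1$ and to put a copy of it, still attached to $a_1$, at the right end. We can then do the same with $K_2$, and so on. Before each move we are free to append a block which is generic over any given parameters. After $n$ moves the copies are interleaved with generic blocks, and bounded alternation applies. We define $\pi$ directly by means of Morley sequences, and this one argument gives both its definability and its generic stability. No domination, shrinking or sliding of indiscernibles is needed.

\smallskip
Several ingredients are taken from earlier work. Our admissible sequences are essentially those of the class $\Omega$ in \cite{decomp}. Lemma \ref{lem_max} and its use at the end of the proof are adapted from Lemma 4.2 and Proposition 4.7 there. Maximizing alternation is an older device, familiar from eventual types \cite[Section 2.2.3]{guide} and honest definitions \cite{CS1}. The lifting step in Lemma \ref{lem_crit} is a finite version of one in \cite[Propositions 2.13 and 4.6]{decomp}, and the way definability is obtained in that lemma is the usual one for complete generically stable types (see \cite{HP}). A contradiction by alternating generic and non-generic blocks also underlies \cite[Proposition 3.7]{distal}. What is new is the rotation which produces those blocks (Proposition \ref{prop_rot}), and the resulting organization of the proof.

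\smallskip
Section \ref{sec_prel} fixes notation and recalls the basic properties of Morley sequences. Section \ref{sec_gs} gives a criterion for generic stability which is valid in any theory. The decomposition theorem is proved in Section \ref{sec_main}.

\section{Preliminaries}\label{sec_prel}

We work in a monster model $\monster$ of a complete $L$-theory $T$. Parameter sets, tuples and index orders are small, but may be infinite. We write $b\equiv_B b'$ for $\tp(b/B)=\tp(b'/B)$.

The structure $(A,a)$ has universe $A$ and a predicate for the trace on $A$ of each $a$-definable set. Its elementary extensions are identified with structures $(A',a)$, where $A\subseteq A'\subset\monster$. If such an extension is $|A|^+$-saturated, then $A'$ realizes every type over $Aa$ in finitely many variables which is finitely satisfiable in $A$.

\subsection{Invariant types and Morley sequences}

The material here is standard; see \cite[Chapter 2]{guide}. Let $q$ be a global $A$-invariant type, for instance one which is finitely satisfiable in $A$, and let $B\supseteq A$. We will use the following observation several times.

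\begin{itemize}
\item[(E)] If $b\models q|B$ and $d$ is any tuple, then $b\models q|Bd'$ for some $d'\equiv_B d$.
\end{itemize}
To see this, take $b'\models q|Bd$ and apply an automorphism over $B$ sending $b'$ to $b$.

If $p=\tp(a/A)$, then $(q\otimes p)|A$ denotes $\tp(b,a/A)$, where $b\models q|Aa$.

A sequence $(b_i:i\in\mathcal I)$, indexed by a linear order, is a \emph{Morley sequence} of $q$ over $B$ if $b_i\models q|Bb_{<i}$ for all $i$. There is a global $A$-invariant type $q^{(\mathcal I)}$ such that, for every $B\supseteq A$, these sequences are exactly the realizations of $q^{(\mathcal I)}|B$. If $q$ is finitely satisfiable in $A$, so is $q^{(\mathcal I)}$.

Morley sequences over $B$ are indiscernible over $B$. A sequence is Morley over $B$ if and only if all its finite subsequences are. A concatenation $I+J$ is Morley over $B$ if and only if $I$ is Morley over $B$ and $J$ is Morley over $BI$.

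\subsection{Alternation}

The following is all that we need to know about NIP; see \cite[Section 2.1]{guide}.

\begin{fact}\label{fact_alt}($T$ is NIP.)
For every formula $\phi(y)\in L(\monster)$ there is an integer $N$ such that the truth value of $\phi$ changes at most $N$ times along any indiscernible sequence $(e_i:i<\omega)$.
\end{fact}

For subsequences $\bar b,\bar c$ of a given sequence, write $\bar b<\bar c$ if $\bar b$ lies entirely before $\bar c$. Subsequences $\bar b_1<\cdots<\bar b_m$ of a Morley sequence of $q$, all of the same order type $\mathcal K$, form a Morley sequence of $q^{(\mathcal K)}$. This can be continued to an infinite one, so Fact \ref{fact_alt} applies to $\bar b_1,\ldots,\bar b_m$.

\section{Generically stable partial types}\label{sec_gs}

In this section $T$ is arbitrary. By a \emph{global partial type} we mean a consistent set $\pi(x)$ of $L(\monster)$-formulas which is closed under conjunction and consequence. Its formulas with parameters in $B$ make up $\pi|B$.

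\begin{defi}[\cite{decomp}]
A global partial type $\pi(x)$ is \emph{Ind-definable} over $A$ if, whenever $\psi(x;z)\in L$ and $\psi(x;c)\in\pi$, there is $\theta(z)\in\tp(c/A)$ such that $\psi(x;c')\in\pi$ for all $c'\models\theta$. It is \emph{generically stable} over $A$ if moreover:

\begin{itemize}
\item[(GS)] whenever $a_k\models\pi|Aa_{<k}$ for all $k<\omega$, each formula of $\pi$ is satisfied by all but finitely many of the $a_k$.
\end{itemize}
\end{defi}

Let $\pi(x)$ be Ind-definable over $A$ and let $q(y)$ be a global $A$-invariant type. The product $(\pi\otimes q)(x,y)$ is generated by $q(y)$ and the formulas $\theta(y,c)\impl\psi(x;y,c)$, where $c\in\monster$ and $\theta\in L(A)$ is such that $\psi(x;b',c')\in\pi$ for all $(b',c')\models\theta$. Thus, for $B\supseteq A$, a pair $(a,b)$ realizes $(\pi\otimes q)|B$ exactly when $b\models q|B$ and $a\models\pi|Bb$.

\subsection{Projections of invariant types}

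Let $s(\bar y)$ be a global $A$-invariant type and let $r(x,\bar y)$ be a complete type over $A$ containing $s|A$. The set $s\cup r$ is consistent, since $(\exists x)\rho(x,\bar y)\in s$ for every $\rho\in r$. Let $\pi_{s,r}(x)$ be the set of its consequences in the variables $x$. This is a global partial type, and by compactness
\begin{equation}\label{eq_pi}
\psi(x)\in\pi_{s,r}\iff (\forall x)\big(\rho(x,\bar y)\impl\psi(x)\big)\in s\ \text{ for some }\rho\in r.
\end{equation}

\begin{lemma}\label{lem_real}
Let $B\supseteq A$. Then $a\models\pi_{s,r}|B$ if and only if there is $K\models s|B$ with $(a,K)\models r$.
\end{lemma}
\begin{proof}
If $\psi$ is over $B$, then so is the formula on the right of (\ref{eq_pi}). This gives the implication from right to left. Conversely, for $\chi\in s|B$ and $\rho\in r$, the formula $(\exists\bar y)(\chi(\bar y)\wedge\rho(x,\bar y))$ is in $\pi_{s,r}|B$. Hence $s|B\cup r(a,\bar y)$ is consistent when $a\models\pi_{s,r}|B$.
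\end{proof}

Call $(a_1,\ldots,a_n)$ \emph{aligned} if there is a Morley sequence $(K_1,\ldots,K_n)$ of $s$ over $A$ such that $(a_i,K_i)\models r$ for all $i$. This condition is type-definable over $A$, being the projection of a type-definable condition.

\begin{lemma}\label{lem_crit}
Suppose that for every $\psi\in\pi_{s,r}$ there is $n$ such that every aligned $n$-tuple has a term satisfying $\psi$. Then $\pi_{s,r}$ is generically stable over $A$.
\end{lemma}
\begin{proof}
Write $\pi=\pi_{s,r}$. We first show by induction on $n$:
\begin{itemize}
\item[$(*)$] if $a_i\models\pi|Aa_{<i}$ for $1\leq i\leq n$, then $(a_1,\ldots,a_n)$ is aligned.
\end{itemize}
Let $K_{<n}$ witness that $a_{<n}$ is aligned. Lemma \ref{lem_real} gives $K_n\models s|Aa_{<n}$ with $(a_n,K_n)\models r$. By (E), after replacing $K_{<n}$ by a conjugate over $Aa_{<n}$, we have $K_n\models s|AK_{<n}$. This proves $(*)$.

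Now let $\psi(x;c)\in\pi$, with $\psi(x;z)\in L$, and take $n$ as in the hypothesis. In a sequence $(a_k)$ as in (GS), any $n$ terms, taken in order, are aligned by $(*)$. So fewer than $n$ terms fail $\psi(x;c)$, and (GS) holds.

By compactness, there is a formula $\gamma(x_1,\ldots,x_n)\in L(A)$, true of all aligned $n$-tuples, such that $c$ satisfies
\[\theta(z):=(\forall x_1\ldots x_n)\Big(\gamma(x_1,\ldots,x_n)\impl\bigvee_{i}\psi(x_i;z)\Big).\]
If $\psi(x;c')\notin\pi$, then $\pi\cup\{\neg\psi(x;c')\}$ is consistent. We can then choose successively $a_i\models\pi|Aa_{<i}$ with $\neg\psi(a_i;c')$, for $1\leq i\leq n$. By $(*)$ this tuple satisfies $\gamma$, so $\theta(c')$ fails. Hence $\pi$ is Ind-definable over $A$.
\end{proof}

\section{Decomposition}\label{sec_main}

We can now prove \cite[Theorem 4.1]{decomp}.

\begin{thm}\label{th_main}($T$ is NIP.)
For every type $p(x)=\tp(a/A)$ there is a partial type $\pi(x)$, generically stable over $A$, with $\pi|A\subseteq p$ and with the following property. For every $|A|^+$-saturated extension $(A',a)\succ(A,a)$ and every global type $q(y)$ finitely satisfiable in $A$,
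\[\tp_x(a/A')\ \cup\ (\pi\otimes q)|A'\ \vdash\ (q\otimes p)|A.\]
\end{thm}

The left-hand side is always consistent. Indeed, if $b\models q|A'a$, then $\tp(A'b/Aa)$ is finitely satisfiable in $A$. By Ind-definability, a formula of $\pi|A'b$ false of $a$ would then yield a formula of $\pi|A$ false of $a$.

\medskip
For the proof, it is enough to consider finite tuples $y$, since each formula involves only finitely many variables. We treat all the types $q$ at once. Each of them is the average of an ultrafilter on a finite power of $A$, so they form a small set. Give them pairwise disjoint tuples of variables $y_q$. The union of the types $q(y_q)$ is finitely satisfiable in $A$, so it extends to a complete global type $Q$ finitely satisfiable in $A$. From now on, ``Morley'' means ``a Morley sequence of $Q$''.

\subsection{A maximal sequence}

\begin{defi}
A sequence $J$ is \emph{admissible} if there is an infinite sequence $I$, Morley over $Aa$, such that $I+J$ is Morley over $A$.
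\end{defi}

This depends only on $\tp(J/Aa)$, and it passes to subsequences. For a linear order $\mathcal I$, let $\Sigma_{\mathcal I,J}(\bar z)$ be the set of formulas over $AaJ$ which says that $\bar z=(z_i:i\in\mathcal I)$ is Morley over $Aa$ and that $\bar z+J$ is Morley over $A$.

\begin{lemma}\label{lem_adm}
If all finite subsequences of $J$ are admissible, then $\Sigma_{\mathcal I,J}$ is consistent for every $\mathcal I$. In particular $J$ is admissible, and for every $I$ which is Morley over $Aa$ there is $J'\equiv_{Aa}J$ such that $I+J'$ is Morley over $A$.
\end{lemma}
\begin{proof}
A finite part of $\Sigma_{\mathcal I,J}$ mentions finitely many $z_i$ and a finite subsequence $J_0$ of $J$. It is satisfied by terms, taken in order, of a sequence witnessing that $J_0$ is admissible. For the last assertion, let $\mathcal I$ index $I$. A realization of $\Sigma_{\mathcal I,J}$ has the same type as $I$ over $Aa$, so an automorphism over $Aa$ sends it to $I$. Let $J'$ be the image of $J$.
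\end{proof}

\begin{lemma}\label{lem_max}
There is an admissible sequence $K$ such that for every sequence $J$:
\begin{itemize}
\item[\rm(R)] if $K+J$ is Morley over $A$, then $J$ is Morley over $Aa$;
\item[\rm(L)] if $J+K$ is admissible, then $J$ is Morley over $Aa$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Phi=\bigcup_{k\geq1}Q^{(k)}|Aa$. A sequence is Morley over $Aa$ exactly when each $\phi\in\Phi$ holds on all its subsequences of the appropriate length $k$. For $\phi\in\Phi$ and $J$ admissible, let $n_\phi(J)$ be the largest $n$ such that $J$ has subsequences of length $k$
\[\bar b_1<\bar c_1<\cdots<\bar b_n<\bar c_n\qquad\text{with}\qquad\models\neg\phi(\bar b_i)\wedge\phi(\bar c_i)\ \text{ for all }i.\]
By Fact \ref{fact_alt}, $n_\phi(J)$ is bounded in terms of $\phi$ alone. It cannot decrease when terms are inserted into $J$.

Well-order $\Phi$ and start from the empty sequence. For each $\phi$ in turn, insert terms into the current sequence, keeping it admissible, so as to make $n_\phi$ as large as possible. Finitely many new terms suffice at each step. At limit stages and at the end take unions, which are admissible by Lemma \ref{lem_adm}. The resulting admissible sequence $H$ satisfies:
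\begin{itemize}
\item[$(\dagger)$] $n_\phi(H')=n_\phi(H)$ for all $\phi\in\Phi$ and all admissible $H'$ having $H$ as a subsequence.
\end{itemize}
Let $I_0+I$ realize $\Sigma_{\omega+\omega,H}$, with both parts of order type $\omega$, and set $K=I+H$. Then $I_0$ witnesses that $K$ is admissible.

Suppose that $J$ is not Morley over $Aa$. Pick $\phi\in\Phi$ and a subsequence $\bar b$ of $J$ with $\neg\phi(\bar b)$.

If $K+J$ is Morley over $A$, take $\bar c$ of the same length as $\bar b$ and Morley over $AaKJ$. Then $\phi(\bar c)$ holds, and $I$ witnesses that $H+J+\bar c$ is admissible. The extra pair $\bar b<\bar c$ on the right of $H$ contradicts $(\dagger)$. This proves (R).

If $J+K=J+I+H$ is admissible, take $\bar c$ in $I$ of the same length as $\bar b$. Again $\phi(\bar c)$ holds, and the extra pair $\bar b<\bar c$ on the left of $H$ contradicts $(\dagger)$. This proves (L).
\end{proof}

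Fix such a $K$, with index order $\mathcal K$, and define
\[s=Q^{(\mathcal K)},\qquad r=\tp(a,K/A),\qquad \pi=\pi_{s,r}.\]
By Lemma \ref{lem_real}, $a\models\pi|A$, that is, $\pi|A\subseteq p$. Since $Q$ is $A$-invariant, Lemmas \ref{lem_adm} and \ref{lem_max} remain true when $(a,K)$ is replaced by any other realization $(a',K')$ of $r$, admissibility being taken relative to $a'$.

\subsection{Rotation}

\begin{prop}\label{prop_rot}
The partial type $\pi$ is generically stable over $A$.
\end{prop}
\begin{proof}
We check the hypothesis of Lemma \ref{lem_crit}. Let $\psi(x)\in\pi$ have parameters $c$. By (\ref{eq_pi}), there is $\rho\in r$ such that the $L(Ac)$-formula
\[\chi(\bar y):=(\forall x)\big(\rho(x,\bar y)\impl\psi(x)\big)\]
belongs to $s$. Suppose that $(a_1,\ldots,a_n)$ is aligned, as witnessed by $K_1,\ldots,K_n$, and that $\neg\psi(a_i)$ holds for all $i$. We have to bound $n$.

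We construct $G_i\models s|Ac$ and $K'_i\equiv_{Aa_i}K_i$, for $1\leq i\leq n$, so that each of the sequences
\[W_i=(K_{i+1}+\cdots+K_n)+(G_1+K'_1)+\cdots+(G_i+K'_i)\qquad(0\leq i\leq n)\]
is Morley over $A$. For $W_0=K_1+\cdots+K_n$ this is our assumption. Given $W_{i-1}$, take $G_i\models s|AcW_{i-1}$. The sequence $W_{i-1}+G_i$ is Morley over $A$ and begins with $K_i$, so we may write it as $K_i+J$. By (R), applied to $(a_i,K_i)$, the sequence $J$ is Morley over $Aa_i$. As $K_i$ is admissible relative to $a_i$, Lemma \ref{lem_adm} gives $K'_i\equiv_{Aa_i}K_i$ such that $J+K'_i$ is Morley over $A$. Since $J+K_i'=W_i$, the step is complete.

Now look at
\[W_n=G_1+K'_1+\cdots+G_n+K'_n.\]
Each $G_i$ satisfies $\chi$, because $\chi\in s|Ac$. No $K'_i$ satisfies $\chi$, because $\rho(a_i,K'_i)\wedge\neg\psi(a_i)$ holds. Thus $\chi$ changes truth value $2n-1$ times along a Morley sequence of $s$, and Fact \ref{fact_alt} bounds $n$ in terms of $\chi$.
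\end{proof}

\subsection{End of the proof}

Let $(A',a)\succ(A,a)$ be $|A|^+$-saturated.

\begin{lemma}\label{lem_sat}
Every sequence $J$ which is Morley over $A'$ is admissible.
\end{lemma}
\begin{proof}
We show that $\Sigma_{\omega,J}(\bar z)$ is consistent. Let $\bar u$ consist of finitely many of the individual variables occurring in $\bar z$. The restriction of $Q^{(\omega)}|Aa$ to $\bar u$ is finitely satisfiable in $A$, so it is realized by some $e$ in $A'$. Thus $e$ satisfies the formulas in $\bar u$ from the first half of $\Sigma_{\omega,J}$, which says that $\bar z$ is Morley over $Aa$.

Extend $e$ to a realization $I$ of $Q^{(\omega)}|A$. Since $J$ is Morley over $Ae$, by (E) we may choose $I$ so that $J$ is Morley over $AI$. Then $I+J$ is Morley over $A$, so $e$ also satisfies the formulas in $\bar u$ from the second half. We conclude by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
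Only the implication remains to be shown. Take a realization of $\tp_x(a/A')\cup(\pi\otimes q)|A'$. After applying an automorphism over $A'$, we may assume that it has the form $(a,b)$. Then $b\models q|A'$ and $a\models\pi|A'b$, and we must prove that $b\models q|Aa$.

By Lemma \ref{lem_real}, there is $K'\equiv_{Aa}K$ which is Morley over $A'b$. Extend $b$ to a realization $\tilde b$ of $Q|A'$ having $b$ as its $y_q$-coordinate. By (E), after moving $\tilde b$ over $A'b$, we may assume that $K'$ is Morley over $A'\tilde b$. The sequence $(\tilde b)+K'$ is then Morley over $A'$, hence admissible by Lemma \ref{lem_sat}. Property (L) for $K'$ gives $\tilde b\models Q|Aa$, and therefore $b\models q|Aa$.
\end{proof}

Theorem \ref{th_intro} is a restatement of Theorem \ref{th_main}. The corollaries drawn in \cite{decomp}, including the uniform local version \cite[Theorem 0.1]{decomp}, use only the statement of the theorem, so their derivations apply unchanged.

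\end{document}
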